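\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}

\begin{document}

\title{Central measures on reduced words and the visual boundary of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
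Let $W$ be an infinite Coxeter group whose Davis complex has isolated flats. This covers affine Weyl groups, word hyperbolic Coxeter groups and Weyl groups of hyperbolic Kac--Moody algebras. We prove that the Martin boundary of the weak order on $W$ is the visual boundary of the Davis complex, and that all its points are minimal. Thus a uniformly random reduced word of $y_n$ converges in law if and only if $y_n$ converges to a visual boundary point, and the limits are exactly the ergodic central measures. In affine type the boundary is a sphere and the harmonic functions are Perron--Frobenius vectors of finite graphs. This answers a question of Guilhot, Lecouvey and Tarrago. We also determine, up to a bounded factor, how the number of reduced words of an affine Weyl group element changes under multiplication by a generator.
\end{abstract}

\maketitle

\section{Introduction}

A central measure on a graded graph is a law on infinite paths under which all paths leading to the same vertex are equally likely. Central measures correspond to nonnegative harmonic functions, and the basic problem of the Vershik--Kerov theory \cite{Ker} is to list the extremal ones. When the graph is the weak order of an infinite Coxeter group, the paths are the reduced words, that is, the galleries which cross no wall twice. Lecouvey and Tarrago \cite{LT} solved the problem for the affine Grassmannian elements of type $A$ by means of $k$-Schur functions. Guilhot, Lecouvey and Tarrago \cite{GLT} obtained the underlying multiplicative structure in all untwisted types from the homology of the affine Grassmannian. In \cite[\S5.6]{GLT} they show that this method does not carry over to the whole group. They treat $\tilde A_1$ by hand and ask for a parametrisation of the harmonic functions on an arbitrary affine Weyl group. We answer this question, for a much larger class of Coxeter groups, and we also find the Martin boundary.

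\medskip

Let $(W,S)$ be an infinite Coxeter system with $S$ finite, and fix arbitrary weights $a_s>0$ for $s\in S$. The weight of a word is the product of the weights of its letters. Let $R(w)$ be the total weight of the reduced words of $w$, so that $R(w)$ counts these words when all $a_s=1$. We use the right weak order $\le$. A function $h:W\to\mathbb R_{\ge0}$ is \emph{harmonic} if
\[
h(e)=1\qquad\text{and}\qquad h(w)=\sum_{s\in S,\ ws>w}a_s\,h(ws)\quad\text{for all }w\in W.
\]
Its central measure $\mu_h$ is the law of the random infinite reduced word which begins with the reduced word $s_1\cdots s_k$ with probability $a_{s_1}\cdots a_{s_k}h(s_1\cdots s_k)$. We write $X_t$ for the product of its first $t$ letters. The \emph{Martin kernel} is
\[
K(x,y)=R(x^{-1}y)/R(y)\ \text{ if }x\le y,\qquad K(x,y)=0\ \text{ otherwise.}
\]
Let $\Si$ be the Davis complex of $W$ with its CAT(0) metric, and let $\partial\Si$ be its visual boundary.

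\begin{theorem}\label{main}
Assume that $\Si$ has isolated flats. There are harmonic functions $h_\xi$, $\xi\in\partial\Si$, with the following properties.
\begin{enumerate}
\item Let $\ell(y_n)\to\infty$. Then $K(\cdot,y_n)$ converges pointwise if and only if $y_n$ converges to a point $\xi\in\partial\Si$, and the limit is then $h_\xi$.
\item The map $\xi\mapsto h_\xi$ is a homeomorphism from $\partial\Si$ onto the set of extremal harmonic functions. Every harmonic function is $h=\int h_\xi\,d\nu(\xi)$ for a unique probability measure $\nu$ on $\partial\Si$.
\item Under $\mu_h$, the walk $X_t$ converges almost surely to a point of $\partial\Si$ with law $\nu$.
\end{enumerate}
\end{theorem}

By a theorem of Caprace \cite[Corollary D]{Cap}, the hypothesis can be read on the diagram. It says that two commuting subsets of $S$ which both generate infinite groups generate together a virtually abelian group. It holds for affine Weyl groups and for word hyperbolic Coxeter groups, where $\partial\Si$ is the Gromov boundary. It also holds for finitely generated discrete reflection groups of real hyperbolic spaces, and for Weyl groups of hyperbolic type such as $E_{10}$. It cannot simply be dropped (Example \ref{ex:product}).

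For an affine Weyl group acting on $\mathbb R^r$ the boundary is the sphere $S^{r-1}$, and $h_\xi$ is explicit (Theorem \ref{affine}). It is given by the Perron--Frobenius vector of a finite graph, which covers one of the graphs attached in \cite{GLT} to level $0$ weights. No positivity from Schubert calculus is needed, which is why the weights can be arbitrary.

\medskip

Theorem \ref{main} has well known counterparts for ordinary random walks: the theorem of Ney and Spitzer \cite{NS} on $\mathbb Z^r$, and its extension to relatively hyperbolic groups with virtually abelian peripheral subgroups \cite{DGGP}. We follow \cite{DGGP} in treating conical and parabolic points separately. The situation for geodesics is different, because the Harnack inequality fails: $R(ws)/R(w)$ can be of order $\ell(w)$. Ergodic central measures on geodesics belong to the degenerate part of the absolute of Vershik and Malyutin \cite{VM}, who studied free, commutative and Heisenberg groups. The corresponding Martin boundary is the $0$-Martin boundary of Dor-On, Gekhtman and Prudnikov \cite{DGP}. They show that in a hyperbolic group it can be larger than the Gromov boundary and can contain non-minimal points. So hyperbolicity alone does not give Theorem \ref{main}. Infinite reduced words were related to the Tits boundary by Lam and Thomas \cite{LaT}, and a non-central reduced walk on alcoves was studied by Lam \cite{Lam}.

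\medskip

Two estimates replace the Harnack inequality. The first holds in every Coxeter group (Lemma \ref{occ}). If a random geodesic spends a positive proportion of its time in a set, then it does so in any subset of its interval which comes boundedly close to each point of that set. This is proved by moving the crossing of a wall by reflection. The second concerns affine groups (Theorem \ref{ratio}). If $sw<w$ and $w$ has $m$ inversions parallel to the wall of $s$, then $R(sw)/R(w)$ is comparable to $m/\ell(w)$, uniformly in $w$.

\medskip

The paper is organised as follows. Section 2 sets up central measures and proves the first estimate. Section 3 solves the affine case. Section 4 proves the second estimate. Section 5 derives a uniqueness criterion from both, and Section 6 proves Theorem \ref{main}. Section 7 contains examples.

\section{Central measures on Coxeter groups}

In this section $(W,S)$ is arbitrary of finite rank. Throughout, $c$ and $C$ are positive constants which may change from line to line. They depend only on $(W,S)$, the weights and the parameters fixed in the statement at hand. We write $f\asymp g$ for $cg\le f\le Cg$.

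\subsection{Random geodesics}

Put $d(x,y)=\ell(x^{-1}y)$ and $R(x,y)=R(x^{-1}y)$. A \emph{geodesic} is a geodesic path in the Cayley graph, and $[x,y]$ is the union of the geodesics from $x$ to $y$. Let $\bP_{x,y}$ be the law on these geodesics $\ga=(\ga_0,\dots,\ga_\ell)$ which is proportional to the weight. Under $\bP_{x,y}$, or under a central measure, given the positions at some fixed times, the pieces between these times are independent with laws of the form $\bP_{u,v}$.

We have $\bP_{e,y}(x\in\ga)=R(x)K(x,y)$. So convergence of $K(\cdot,y_n)$ means convergence in law of the initial segments under $\bP_{e,y_n}$. We use three standard facts about graded graphs \cite{Ker}.
\begin{itemize}
\item[(M1)] If $\ell(y_n)\to\infty$, then $K(\cdot,y_n)$ has pointwise limit points, and they are harmonic.
\item[(M2)] Each harmonic function is the barycentre of a unique probability measure on the extremal ones.
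\item[(M3)] If $h$ is extremal, then $K(\cdot,X_t)\to h$ almost surely under $\mu_h$.
\end{itemize}

\subsection{Walls and the Davis complex}

We refer to \cite{BB,Dav} for the following facts. A path is a geodesic if and only if it crosses no wall twice. The interval $[x,y]$ is the intersection of the half-spaces containing $x$ and $y$. The weak order is inclusion of the sets of walls separating an element from $e$, and any two elements $z,z'$ have a meet $z\wedge z'$. A coset $Q$ of a standard parabolic subgroup is convex. Each $x$ has a \emph{gate} $p\in Q$, which satisfies $d(x,u)=d(x,p)+d(p,u)$ for all $u\in Q$. The walls separating $x$ from $p$ are those separating $x$ from $Q$.

Let $o\in\Si$ be the centre of the fundamental chamber. The map $w\mapsto wo$ is a quasi-isometry, through which we view $W$ inside $\Si$. Closed half-spaces of $\Si$ are convex.

\begin{lemma}\label{follow}
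For $\xi\in\partial\Si$ there is an infinite geodesic $g$ from $e$ at Hausdorff distance at most $C$ from the ray $[o,\xi)$, such that if $y_n\to\xi$, then for each $t$ we have $g_t\le y_n$ for large $n$. Likewise, each $y\in W$ is joined to $e$ by a geodesic at Hausdorff distance at most $C$ from the segment $[o,yo]$.
\end{lemma}

\begin{proof}
For $q\in\Si$, let $w(q)$ be the shortest element whose closed chamber contains $q$. The walls separating it from $e$ are those strictly separating $o$ from $q$. By convexity of half-spaces, $w(q)$ increases in the weak order as $q$ moves along the ray or segment. Joining its values at points one unit apart gives the geodesic. If a wall strictly separates $o$ from a point of the ray, it does so for a point of $[o,y_no]$ when $n$ is large. By convexity again, it then separates $e$ from $y_n$.
\end{proof}

We say that these geodesics \emph{follow} the ray or the segment.

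\begin{lemma}\label{meet}
For each $D$ there is $r$ such that $d(z,z')\le D$ implies $d(z,z\wedge z')\le r$.
\end{lemma}

\begin{proof}
After a left translation we may assume $z\wedge z'=e$. If there were such pairs with $\ell(z)\to\infty$, then along a subsequence $z$ and $z'$ would tend to the same $\xi\in\partial\Si$. By Lemma \ref{follow}, both would eventually lie above $g_1\neq e$.
\end{proof}

\subsection{Folding and occupation times}

Let $H$ be a wall separating $x$ from $y$, with reflection $r_H$, and let $\ell=d(x,y)$. Take a geodesic from $x$ to $y$, delete the step crossing $H$, and reflect what follows. This gives the \emph{folded path} $f=(f_0,\dots,f_{\ell-1})$ from $x$ to $r_Hy$. Call $j$ a \emph{contact} if $f_j$ is adjacent to $H$, that is, $r_Hf_j=f_js$ for some $s\in S$. For each contact $j$, the path
\[
(f_0,\dots,f_j,\ r_Hf_j,\dots,r_Hf_{\ell-1})
\]
goes from $x$ to $y$ in $\ell$ steps, so it is a geodesic. Its weight is $a_s$ times that of $f$, and these are all the geodesics which fold to $f$. Hence, given $f$ with $\tau$ contacts, the crossing takes place at each contact with probability at least $c/\tau$.

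If $x$ is adjacent to $H$, the paths $r_Hf$ are exactly the geodesics from $r_Hx$ to $y$. Therefore
\begin{equation}\label{local}
\frac{R(x,y)}{R(r_Hx,y)}\asymp \bE_{r_Hx,y}\,\#\{t:\ga_t\text{ is adjacent to }H\}.
\end{equation}

For $A\subset W$, let
\[
p_{x,y}(A)=\frac1{\ell+1}\,\bE_{x,y}\,\#\{t:\ga_t\in A\}.
\]

\begin{lemma}\label{occ}
Let $r\ge 0$ be an integer and $A,B\subset[x,y]$. If each element of $A$ is within distance $r$ of $B$, then
\[
p_{x,y}(B)\ge c\,p_{x,y}(A)^{2^r}.
\]
\end{lemma}

\begin{proof}
Since $[x,y]$ is convex, it is enough to treat $r=1$. As $p_{x,y}(B)\ge p_{x,y}(A\cap B)^2$, we may also assume $A\cap B=\emptyset$. For each $z\in A$ choose a neighbour $z^*\in B$. The wall between $z$ and $z^*$ separates $x$ from $y$, because both lie in $[x,y]$.

For each wall $H$ separating $x$ from $y$, let $\tau_H$ be the number of contacts of the path folded along $H$. Call a contact $j$ \emph{marked} if $\{f_j,r_Hf_j\}=\{z,z^*\}$ for some $z\in A$, and let $M_H$ be the number of marked contacts. Each visit of $\ga$ to $A$ gives its own marked contact. Each vertex is adjacent to $|S|$ walls. So
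\[
(\ell+1)\,p_{x,y}(A)\le\sum_H\bE M_H,\qquad \sum_H\tau_H\le|S|(\ell+1).
\]
Condition on the path folded along $H$, and let $j$ be its $i$-th contact. The vertex $f_j$ is visited when the crossing occurs at or after $j$, and $r_Hf_j$ is visited when it occurs at or before $j$. Each of them is thus visited with probability at least $c\min(i,\tau_H+1-i)/\tau_H$. Summing over marked contacts, the expected number of visits to vertices of $B$ adjacent to $H$ is at least $cM_H^2/\tau_H$. By the Cauchy--Schwarz inequality,
\[
|S|(\ell+1)\,p_{x,y}(B)\ \ge\ c\sum_H\bE\frac{M_H^2}{\tau_H}\ \ge\ c\,\frac{(\sum_H\bE M_H)^2}{\sum_H\bE\tau_H}\ \ge\ c\,(\ell+1)\,p_{x,y}(A)^2.\qedhere
\]
\end{proof}

\section{The graphs $\Ga_\xi$ associated to a direction}

We call $W$ \emph{Euclidean} if it is a product of affine and finite Coxeter groups. In this section $W$ is Euclidean and infinite. It acts as an essential reflection group on a Euclidean space $V$. We take $o$ as the origin and write $\bar w=wo$. The translations $t_\la\in W$ form a lattice $\La$ in a subspace $V_0$, and $\Si$ is the product of $V_0$ with a polytope. So $\partial\Si$ is the sphere of rays in $V_0$, and we represent its points by nonzero vectors.

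The walls fall into finitely many parallel classes, called \emph{directions}. We denote a direction by a normal vector $\al$. In an affine factor we scale it so that $(\al,\cdot)$ changes by $1$ between consecutive walls. Let $m_\al(x,y)$ be the number of walls of direction $\al$ separating $x$ from $y$, and let $m_\al(w)=m_\al(e,w)$.

\subsection{The graph and its Perron--Frobenius vector}

Fix $\xi\in\partial\Si$. A direction $\al$ and its walls are \emph{neutral} if $(\al,\xi)=0$. We choose the signs of the other directions so that $(\al,\xi)>0$. Let
\[
F=\{\eta\in V_0:\ (\al,\eta)=0\text{ for neutral }\al,\ (\al,\eta)>0\text{ otherwise}\},
\]
let $E$ be the span of $F$, and let $\La_F=\La\cap E$. The \emph{displacement} of a step $x\to xs$ is the orthogonal projection of $\overline{xs}-\bar x$ on $E$. The step is \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of $(\overline{xs}-\bar x,\xi)$. A path of positive steps is a geodesic.

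The \emph{strip} $\cA_\xi$ is the set of elements not separated from $e$ by a neutral wall. It lies within bounded distance of $E$. The \emph{cone} $\cC_\xi\subset\cA_\xi$ is the set of elements reached from $e$ by positive steps. It is a lower set for the weak order.

The group $G$ generated by the neutral reflections has $\cA_\xi$ as a fundamental domain in $W$, and it commutes with $\La_F$. The left action of $G\times\La_F$ on $W$ has finitely many orbits $[x]$. It preserves the letters, signs and displacements of steps. A neutral step does not change $[x]$.

\begin{definition}
The graph $\Ga_\xi$ has the orbits $[x]$ as vertices and the orbits of positive steps as edges. An edge $\eps$ has a weight $a_\eps$, that of its letter, and a displacement $\delta_\eps\in E$.
\end{definition}

Walks in $\Ga_\xi$ lift to positive paths in $\cA_\xi$. If $x,x'\in\cA_\xi$ and $\la\in F\cap\La$ is far from the boundary of $F$, then every geodesic from $x$ to $t_\la x'$ is positive. So $\Ga_\xi$ is strongly connected. Similarly, the displacements of the closed walks at any vertex are exactly the elements of $\overline F\cap\La$.

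For $\theta\in E$, let $A(\theta)$ be the matrix whose $(\si,\si')$ entry is the sum of $a_\eps e^{-(\theta,\delta_\eps)}$ over the edges from $\si$ to $\si'$. Let $\rho(\theta)$ be its Perron--Frobenius eigenvalue. The set $\{\rho\le1\}$ contains the large multiples of $\xi$. On this set $(\theta,\la)$ is bounded below for each $\la\in\overline F\cap\La$, as one sees from a closed walk of displacement $\la$. Since $\xi$ is a combination with positive coefficients of generators of the rational cone $\overline F$, the function $(\theta,\xi)$ attains its minimum on $\{\rho\le 1\}$.

Let $\theta$ be a minimiser. Then $\rho(\theta)=1$, and we choose $\varphi>0$ with $A(\theta)\varphi=\varphi$. Giving an edge $\eps:\si\to\si'$ the probability $a_\eps e^{-(\theta,\delta_\eps)}\varphi(\si')/\varphi(\si)$ defines an irreducible Markov chain, with stationary law $\pi$. Its mean displacement is $v=-\nabla\rho(\theta)$, and $(v,\xi)>0$. By the Lagrange condition, $v$ is a positive multiple of $\xi$. Put
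\begin{equation}\label{hxi}
h_\xi(w)=e^{-(\theta,\bar w)}\,\frac{\varphi([w])}{\varphi([e])}\ \text{ for }w\in\cC_\xi,\qquad h_\xi(w)=0\ \text{ otherwise.}
\end{equation}
This function is harmonic, and its central measure is the lift of the chain. Under it, $\bar X_t/t\to v$ almost surely, so $X_t\to\xi$.

\subsection{Convergence of the Martin kernel}

\begin{theorem}\label{affine}
If $W$ is Euclidean and $y_n\to\xi$, then $K(\cdot,y_n)\to h_\xi$.
\end{theorem}

The proof adapts the method of Chung and Erd\H os \cite{CE} for ratio limit theorems.

\begin{proof}
Fix $x\in\cC_\xi$, and write $y=y_n$ and $\ell=d(x,y)$. For large $n$ we have $x\le y$. The geodesics from $x$ to $y$ then have no negative step, and they have $k=o(\ell)$ neutral steps. Up to a bounded error, $d(e,w)$ is a fixed norm of $\bar w$. This norm is $1$ on $v$, because the chain follows geodesics. Hence $\bar y=\ell v+o(\ell)$.

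\smallskip
\emph{Step 1: $R(x,y)\ge\exp((\theta,\bar y)-o(\ell))$.} Fix $\eta>0$ and run the chain from $x$ for $m=\lfloor(1-\eta)\ell\rfloor$ steps. By the law of large numbers and polynomial growth, it ends with probability at least $\ell^{-C}$ at some $z\in\cA_\xi$ with $\bar z=mv+o(\ell)$. For large $n$ we have $z\in[x,y]$. Thus
\[
R(x,y)\ge R(x,z)e^{-C\eta\ell}\ge\exp((\theta,\bar y)-C\eta\ell-o(\ell)),
\]
and $\eta$ is arbitrary.

\smallskip
\emph{Step 2: frequencies.} Let $u$ be the word of a walk in $\Ga_\xi$ from $[x]$, which the chain follows with probability $P(u)$. Let $N_u$ be the number of times $t$ such that $[\ga_t]=[x]$ and the next letters of $\ga$ spell $u$. We claim that
\begin{equation}\label{freq}
\bE_{x,y}N_u/\ell\longrightarrow\pi([x])P(u).
\end{equation}
Erasing the neutral letters of $\ga$ gives a walk in $\Ga_\xi$ with the same displacement. This changes $N_u$ by $O(k)$ and the weight by a factor $e^{O(k)}$. Each walk arises at most $\binom{\ell}{k}|S|^k=e^{o(\ell)}$ times. The weight of such a walk is comparable to $e^{(\theta,\bar y)}$ times its probability for the chain. For a finite irreducible chain, a fixed deviation of a frequency from its mean has exponentially small probability. So the geodesics on which $N_u/\ell$ deviates by a fixed amount have total weight at most $\exp((\theta,\bar y)-c\ell+o(\ell))$. With Step 1, this proves \eqref{freq}.

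\smallskip
\emph{Step 3: ratios.} Let $\la\in F\cap\La$, and let $u$ be the word of a geodesic from $x$ to $t_\la x$, of weight $a_u$. Then $P(u)=a_ue^{-(\theta,\la)}$. Put $y'=t_\la^{-1}y$, so that $d(x,y)=d(x,y')+|u|$ for large $n$. Since $t_\la$ commutes with $G\times\La_F$, inserting $u$ in a path at a vertex of the orbit $[x]$ translates the endpoint by $\la$. Insertion is therefore a bijection from geodesics $x\to y'$ with a marked visit to $[x]$ onto geodesics $x\to y$ with a marked occurrence of $u$ at $[x]$. This gives
\[
a_u\,R(x,y')\,\bE_{x,y'}N_\emptyset=R(x,y)\,\bE_{x,y}N_u .
\]
Now $R(x,y')=R(t_\la x,y)$. Applying \eqref{freq} to $y$ and to $y'$, we get $R(t_\la x,y)/R(x,y)\to e^{-(\theta,\la)}$.

\smallskip
\emph{Step 4.} Let $h$ be a limit point of $K(\cdot,y_n)$. By Step 3, $h(t_\la x)=e^{-(\theta,\la)}h(x)$ for $x\in\cC_\xi$ and $\la\in F\cap\La$. Each element of $\La_F$ is a difference of two such $\la$. So $h(x)=e^{-(\theta,\bar x)}\psi([x])$ on $\cC_\xi$, for some nonzero function $\psi\ge0$ on the vertices of $\Ga_\xi$. Harmonicity gives $A(\theta)\psi\le\psi$. Pairing with the left Perron--Frobenius vector shows that equality holds, so $h=h_\xi$ on $\cC_\xi$. Finally, $\sum_{\ell(w)=t}R(w)h(w)=1$ for every $t$, and the same holds for $h_\xi$. Hence $h$ vanishes outside $\cC_\xi$.
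\end{proof}

In particular, \eqref{hxi} does not depend on the choice of the minimiser.

\section{Ratios of numbers of reduced words}

\begin{theorem}\label{ratio}
Let $W$ be Euclidean. If $sw<w$ and the wall of $s$ has direction $\al$, then
\[
\frac{R(sw)}{R(w)}\asymp\frac{m_\al(w)}{\ell(w)}.
\]
\end{theorem}

Note that $a_sR(sw)/R(w)$ is the probability that a random geodesic from $e$ to $w$ begins with $s$. As $R(w)=R(w^{-1})$, each inequality also holds for the last letter. In a direct product,
\begin{equation}\label{shuffle}
R(w_1w_2)=\binom{\ell(w_1)+\ell(w_2)}{\ell(w_1)}R(w_1)R(w_2),
\end{equation}
so each inequality passes to products. Both are trivial for finite groups. In proving them we may thus assume that $W$ is an irreducible affine Weyl group, whose directions are the roots up to sign.

\subsection{The upper bound}

Put $y=sw$ and let $H$ be the wall of $s$. By \eqref{local} and a left translation by $s$, we must show that a random geodesic from $e$ to $y$ has on average at least $c(\ell(y)+1)/(m_\al(y)+1)$ vertices adjacent to $H$.

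Every $z\in[e,y]$ is within bounded distance of a translation in $[e,y]$. Indeed, choose a closed Weyl chamber containing the vector $\bar z$, and generators $\la_i\in\La$ of its extreme rays. Write $\bar z=\sum z_i\la_i$ and put $\la=\sum\lfloor z_i\rfloor\la_i$. For every root $\beta$, the number $(\beta,\la)$ lies between $0$ and $(\beta,\bar z)$, so $t_\la\le z$. By Lemma \ref{occ}, the number $N$ of translations on the geodesic satisfies $\bE N\ge c(\ell(y)+1)$.

These $N$ vertices cut the word into $N-1$ factors representing translations, and a final piece. Permuting the factors preserves the product, the length and the weight. So, given their multiset and the final piece, their order is uniform. The number $k$ of factors which cross a wall of direction $\al$ is at most $m_\al(y)$. The expected number of translations visited up to the start of the first such factor (all $N$ of them if $k=0$) is $1+(N-1-k)/(k+1)=N/(k+1)$. Each of them is a $t_\la$ with $(\al,\la)=0$, and so is adjacent to $t_\la H=H$. This proves the upper bound.\qed

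\begin{lemma}\label{spread}
Let $W$ be Euclidean, $\ell=d(x,y)$ and $0\le i<j\le\ell$. For every direction $\al$,
\[
\bE_{x,y}\log\frac{1+m_\al(x,y)}{1+m_\al(\ga_i,\ga_j)}\le C\log\frac{\ell}{j-i}.
\]
\end{lemma}

\begin{proof}
Condition on $\ga_t$ and put $m=m_\al(x,\ga_t)$. By the upper bound, the step arriving at $\ga_t$ has direction $\al$ with probability at most $Cm/t$. In that case, removing it lowers $\log(1+m)$ by at most $1/m$. The expected decrease is thus at most $C/t$. Summing over $j<t\le\ell$ gives $C\log(\ell/j)$. Given $\ga_j$, removing the first $i$ steps costs $C\log(j/(j-i))$ in the same way.
\end{proof}

\subsection{The lower bound}

Suppose that it fails. Then there are $s$ and a sequence of elements $w$ with $sw<w$ and $R(sw)/R(w)=o(m_\al(w)/\ell(w))$. The ratio is at least $c/\ell(w)$ by \eqref{local}, so $m_\al(w)\to\infty$. We pass to a subsequence on which the vectors $\bar w$ lie in one closed Weyl chamber, with simple roots $\al_i$, and each $m_{\al_i}(w)$ is bounded or tends to infinity. Choose $\xi$ in this chamber so that the neutral simple roots are those with $m_{\al_i}(w)$ bounded. Then $\al$ is not neutral. In this proof, constants may depend on the sequence but not on its index, and the index is large.

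\smallskip
\emph{Step 1: we may assume that $w\in\cC_\xi$.} Let $z=\ga_{\lfloor\eta\ell(w)\rfloor}$ with $\eta>0$ small. By the upper bound, a neutral wall is crossed before $z$ with probability at most $C\eta$. Together with Lemma \ref{spread}, this shows that with probability at least $1/2$ we have $z\in\cC_\xi$ and $m_\beta(z)\ge c\,m_\beta(w)$ for all non-neutral $\beta$. For one such $z$, the probability of beginning with $s$ under $\bP_{e,z}$ is at most twice that under $\bP_{e,w}$. Moreover $sz<z$, since $z\le w$ and $m_\al(z)>0$. We replace $w$ by $z$.

Write $\ell=\ell(w)$, $m_\beta=m_\beta(w)$ and $m_i=m_{\al_i}$. The geodesics from $e$ to $w$ are now the walks in $\Ga_\xi$ from $[e]$ to $[w]$ with a prescribed displacement. Each edge $\eps$ has a direction $\beta(\eps)$, that of its lifts to $\cA_\xi$. Let $n_\eps\le m_{\beta(\eps)}$ be the number of passages through $\eps$, and $v_\si$ the number of visits to the vertex $\si$. Passing to a subsequence, we number the non-neutral simple roots so that $m_1\ge m_2\ge\cdots$. For a non-neutral root $\beta$ we then have $m_\beta\asymp m_i$, where $i$ is the first of these indices in the support of $\beta$.

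\smallskip
\emph{Step 2: there are $c_0,\delta>0$ such that, with probability at least $c_0$, $v_\si\ge\delta\ell$ for all $\si$.} Choose disjoint time windows of length $\lfloor\ell/|\Ga_\xi|\rfloor$, one for each vertex $\si$. By Lemma \ref{spread}, with probability at least $1/2$ the endpoints $x,y$ of every window satisfy $m_i(x,y)\ge cm_i$ for all non-neutral $\al_i$. Up to a bounded error, $[x,y]$ is then the set of elements of $\cA_\xi$ which project into a parallelotope of $E$ with long sides. So each element of $[x,y]$ is within bounded distance of $\si\cap[x,y]$. By Lemma \ref{occ}, the window spends a proportion at least $c$ of its time at $\si$ with probability at least $c$. The windows are independent given their endpoints.

\smallskip
\emph{Step 3: exchanging closed walks.} Fix two closed walks $\om,\om'$ with the same displacement $\la$. Both have $(\beta,\la)$ edges of direction $\beta$, so they have the same length. For $L\geq1$, consider the event
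\begin{equation}\label{unbal}
v_\si\ge\delta\ell\ \text{ for all }\si,\qquad n_\eps\ge2|\om|\ \text{ for }\eps\in\om,\qquad
\prod_{\eps\in\om}n_\eps\ \ge\ L\prod_{\eps\in\om'}(n_\eps+1),
\end{equation}
where products are taken with multiplicities. We claim that it has probability at most $C/L$.

By the BEST theorem \cite{AB}, the walks with given counts $n=(n_\eps)$ which visit every vertex have total weight
\[
T(n)\prod_\si(v_\si-1)!\prod_\eps\frac{a_\eps^{n_\eps}}{n_\eps!}.
\]
Here $T(n)$ is the sum of $\prod_{\eps\in\mathsf t}n_\eps$ over the spanning trees $\mathsf t$ oriented towards $[w]$. If $n$ satisfies \eqref{unbal}, then $n'=n-\om+\om'$ is again the vector of counts of a geodesic from $e$ to $w$, and $n'\ge n/2$. So $T(n')\ge cT(n)$. The product over $\si$ changes by a bounded factor, since $v_\si\asymp\ell$ and $|\om|=|\om'|$. The last product is multiplied by at least $cL$. As $n\mapsto n'$ is injective, the claim follows.

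\smallskip
\emph{Step 4: with probability at least $c_0/2$, $n_\eps\ge c\,m_{\beta(\eps)}$ for all $\eps$.} Let $\om$ be a simple cycle of displacement $\la$, and $\eps$ an edge with $(\beta(\eps),\la)>0$. If $x\to xs'$ lifts $\eps$, its wall separates $x$ from $t_\la x$. So $\eps$ lies on a closed walk $\om'$ of displacement $\la$. Fix one such $\om'$ for each pair $(\om,\eps)$. For $L$ a large constant, with probability at least $c_0/2$ the event of Step 2 holds and none of the finitely many events \eqref{unbal} does. We work on this event.

We prove the bound by induction on $i$, for the edges whose direction has $\al_i$ in its support. The walk decomposes into a simple path and simple cycles. Hence some simple cycle $\om$, whose displacement satisfies $(\al_i,\la)>0$, occurs at least $cm_i$ times in the decomposition. Every edge of $\om$ satisfies the bound. Indeed, either it is covered by induction, or $m_{\beta(\eps)}\le Cm_i$. In particular $n_\eps\ge2|\om|$ on $\om$.

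Now let $\al_i$ be in the support of $\beta(\eps)$. Then $(\beta(\eps),\la)>0$, and we let $\om'\ni\eps$ be the walk chosen above. Since \eqref{unbal} fails,
\[
\prod_{\eps'\in\om'}(n_{\eps'}+1)\ \ge\ c\prod_{\eps'\in\om}m_{\beta(\eps')}\ =\ c\prod_{\eps'\in\om'}m_{\beta(\eps')}.
\]
Each factor on the left is at most $m_{\beta(\eps')}+1$. So each is at least $c\,m_{\beta(\eps')}$, which completes the induction.

\smallskip
\emph{Step 5.} Let $\eps$ be the edge given by the step $e\to s$. The excursions of the walk from $[e]$ to $[e]$ are exchangeable. There are at most $\ell$ of them, and at least $n_\eps-1$ begin with $\eps$. So the first letter is $s$ with probability at least $\bE(n_\eps-1)^+/\ell\ge c\,m_\al/\ell$. This contradiction proves Theorem \ref{ratio}.\qed

\subsection{Moving the endpoints}

Write $A^{+r}$ for the $r$-neighbourhood of a set $A$.

\begin{corollary}\label{bridge}
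Let $W$ be Euclidean. For each $D$ there are $D'$ and $c>0$ with the following property. If $d(u,u')\le D$, $d(v,v')\le D$ and $p_{u,v}(A)\ge1/2$, then $p_{u',v'}(A^{+D'})\ge c$.
\end{corollary}

\begin{proof}
We may assume that $\ell=d(u,v)$ is large, since otherwise $[u',v']\subset A^{+D'}$ for a suitable $D'$.

Each $z\in[u,v]$ is within bounded distance of some $z'\in[u',v']$. To see this, it is enough to move one endpoint, say $v$, across one wall $H$. We can take $z'=z$ unless $H$ separates $u$ from $z$. In that case, folding shows that $z'=r_Hz$ lies in $[u,v']$. No wall parallel to $H$ separates $z$ from $H$, because $v$ is adjacent to $H$. So $d(z,z')$ is bounded.

Call $z\in[u,v]$ \emph{balanced} if $1+m_\al(u,z)$ and $1+m_\al(z,v)$ are at least $(1+m_\al(u,v))/L$ for all $\al$. By Lemma \ref{spread}, for a large constant $L$, the vertex $\ga_t$ is balanced with probability at least $9/10$ whenever $\ell/20\le t\le19\ell/20$. So the balanced elements of $A$ have $p_{u,v}$-measure at least $1/4$.

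Put $M(x,y)=d(x,y)!/\prod_\al m_\al(x,y)!$. By Theorem \ref{ratio}, $R(x,y)/M(x,y)$ changes by a bounded factor when $x$ and $y$ move by a bounded distance. We have $\bP_{u,v}(z\in\ga)=R(u,z)R(z,v)/R(u,v)$, and
\[
\frac{M(u,z)M(z,v)}{M(u,v)}=\binom{d(u,v)}{d(u,z)}^{-1}\prod_\al\binom{m_\al(u,v)}{m_\al(u,z)}.
\]
If $1+a\asymp1+b$, then $\binom{a+b}{a}$ changes by a bounded factor when $a,b\geq0$ change by bounded amounts. Hence $\bP_{u',v'}(z'\in\ga)\asymp\bP_{u,v}(z\in\ga)$ for balanced $z$. The map $z\mapsto z'$ has bounded fibres, and the result follows.
\end{proof}

\section{A uniqueness criterion}

In this section $W$ is again an arbitrary Coxeter group of finite rank.

\begin{proposition}\label{unique}
Let $\Omega$ be a Borel set of infinite geodesics from $e$. Assume that there are a constant $D$ and times $0=t_0<t_1<\cdots$ such that, for every $j$:
\begin{enumerate}
\item $d(X_{t_j},X'_{t_j})\le D$ for all $X,X'\in\Omega$;
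\item either $t_{j+1}-t_j\le D$, or one coset of a Euclidean standard parabolic subgroup contains $X_{t_j}$ and $X_{t_{j+1}}$ for all $X\in\Omega$.
\end{enumerate}
Then at most one central measure is carried by $\Omega$.
\end{proposition}

\begin{proof}
By (M2), it is enough to consider extremal measures. Let $h,h'$ be extremal, with central walks $X,X'$ carried by $\Omega$, and suppose that $|h(x)-h'(x)|=3\eta>0$ for some $x$. Put
\[
B=\{z:|K(x,z)-h(x)|>\eta\},\qquad B'=\{z:|K(x,z)-h'(x)|>\eta\}.
\]
Then $B\cup B'=W$. Let $B_r$ be the set of $z$ such that $b\le z$ and $d(b,z)\le r$ for some $b\in B$. Define $B'_r$ in the same way.

By (M3), $X$ visits $B$ finitely often, so $\bE\,p_{e,X_n}(B)\to0$. Each element of $B_r\cap[e,X_n]$ is within $r$ of $B\cap[e,X_n]$. Lemma \ref{occ} and Jensen's inequality therefore give, for every fixed $r$,
\begin{equation}\label{rare}
\bE\,\#\{t\le n:X_t\in B_r\}=o(n),\qquad \bE\,\#\{t\le n:X'_t\in B'_r\}=o(n).
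\end{equation}

Choose $D'\ge3D$ and $c\le 1$ for which Corollary \ref{bridge} holds in all Euclidean standard parabolic subgroups. Let $r$ be given by Lemma \ref{meet} for the distance $D'$, and put $A=W\setminus B_r$. Then
\[
A^{+D'}\subset B'_r .
\]
Indeed, if $z\in A$ and $d(z,z')\le D'$, then $z\wedge z'$ is within $r$ of both $z$ and $z'$. It is not in $B$, so it is in $B'$.

Call $j$ \emph{good} if $(X_{t_j},X_{t_{j+1}})$ takes with positive probability a value $(u,v)$ with $p_{u,v}(A)\ge1/2$. If $j$ is not good, $X$ spends on average at least half of the block $[t_j,t_{j+1}]$ in $B_r$. By the first estimate in \eqref{rare}, the good blocks cover a proportion of $[0,t_k]$ which tends to $1$.

If $j$ is good, then $p_{u',v'}(B'_r)\ge c$ for every possible value $(u',v')$ of $(X'_{t_j},X'_{t_{j+1}})$. For a block in a Euclidean coset this is Corollary \ref{bridge}. For a short block it holds because $[u',v']\subset A^{+D'}$. Summing over the good blocks contradicts the second estimate in \eqref{rare}.
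\end{proof}

\section{Proof of the main theorem}

\subsection{Geodesics and peripheral cosets}

Assume that $\Si$ has isolated flats. By \cite[Theorem B and Corollary D]{Cap}, $W$ is hyperbolic relative to a finite, possibly empty, family of Euclidean standard parabolic subgroups. This is the only form in which we use the hypothesis. The left cosets of these subgroups are called \emph{peripheral}.

Given $\kappa$ and $L$, a vertex $\ga_t$ of a geodesic is \emph{deep} if there are $i<t-L$ and $j>t+L$ such that $\ga_i$ and $\ga_j$ are within $\kappa$ of one peripheral coset. Otherwise it is \emph{transient}. This notion goes back to Hruska \cite[\S8]{Hr}. We use the following properties of relatively hyperbolic groups, in the form given by Sisto \cite[Proposition 4.6]{Sis}.
\begin{itemize}
\item[(R1)] For each $r$, the $r$-neighbourhoods of two distinct peripheral cosets meet in a set of uniformly bounded diameter.
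\item[(R2)] There is $\kappa$ such that, for each large $L$, there is $D$ with the following property. In a geodesic triangle, each transient vertex of a side is within $D$ of a transient vertex of another side.
\end{itemize}
We apply (R2) also to two geodesics with the same endpoints.

\begin{lemma}\label{enter}
For each $r$ there is $C$ such that, if the endpoints of a geodesic are within $r$ of a peripheral coset $Q$, then its vertices at distance more than $C$ from both endpoints lie in $Q$.
\end{lemma}

\begin{proof}
Let $z$ lie on a geodesic from $x$ to $y$. A wall separating $z$ from $Q$ separates $x$ or $y$ from $Q$, so $d(z,Q)\le2r$. If $z\notin Q$, let $H$ be such a wall, separating $x$ from $Q$, say. It passes within $2r$ of both $x$ and $z$. Hence $x$ and $z$ are within $6r+1$ of both $Q$ and $r_HQ$. These peripheral cosets are on opposite sides of $H$, so they are distinct. By (R1), $d(x,z)$ is bounded.
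\end{proof}

Let $b$ be an integer such that two distinct peripheral cosets meet in a set of diameter less than $b$. We fix $\kappa$, and then $L$ large. Lemma \ref{enter} then has three consequences.
\begin{itemize}
\item If $\ga_t$ is deep, then $\ga_{t-b},\dots,\ga_{t+b}$ lie in one peripheral coset.
\item A run of consecutive deep vertices lies in one peripheral coset.
\item Whether $\ga_t$ is transient depends only on $\ga$ up to time $t+C$.
\end{itemize}

\subsection{Convergence at a boundary point}

\begin{proposition}\label{conv}
For each $\xi\in\partial\Si$ there is a harmonic function $h_\xi$ such that $K(\cdot,y_n)\to h_\xi$ whenever $y_n\to\xi$. Under its central measure, $X_t\to\xi$ almost surely.
\end{proposition}

\begin{proof}
Let $g$ follow the ray $[o,\xi)$. Given $y_n\to\xi$, let $g^n$ follow $[o,y_no]$. For each fixed $T$ and all large $n$ we have
\begin{equation}\label{close}
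d(g_T,g^n_T)\le C,
\end{equation}
with $C$ independent of $T$.

\smallskip
\emph{Case 1: $g$ has finitely many transient vertices.} Then $g$ eventually lies in a peripheral coset $Q$. This coset spans a convex copy of the Davis complex of a Euclidean group, whose boundary contains $\xi$.

By \eqref{close} and Lemma \ref{enter}, $g^n\cap Q$ is a segment whose length tends to infinity. Let $z_n$ be its last vertex. It is transient, for otherwise $g^n$ would continue in $Q$. Also $z_n\to\xi$, because $z_n$ tends to infinity within bounded distance of $[o,y_no]$. By (R2), every geodesic $\ga$ from $e$ to $y_n$ passes within $D$ of $z_n$. By Lemma \ref{enter}, its vertex at time $k_n=\ell(z_n)-C'$ lies in $Q$, where $C'$ does not depend on $n$ or $\ga$. This vertex is within bounded distance of $z_n$, and
\[
K(x,y_n)=\bE_{e,y_n}K(x,\ga_{k_n})\qquad\text{for }\ell(x)\le k_n.
\]
So it is enough to show that $K(\cdot,z)$ has a limit when $z\to\xi$ inside $Q$.

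Let $p$ be the gate of $e$ in $Q$, and let $K^Q$ be the Martin kernel of the parabolic subgroup $p^{-1}Q$. For $u,z\in Q$,
\[
K(u,z)=K(p,z)\,K^Q(p^{-1}u,p^{-1}z).
\]
By Theorem \ref{affine}, the last factor tends to $h^Q(p^{-1}u)$ for a harmonic function $h^Q$ of the form \eqref{hxi}. By Lemma \ref{enter}, there is $k_0$ such that for each $k\ge k_0$ and for $z$ far enough, every geodesic from $e$ to $z$ is in $Q$ at time $k$. Thus
\[
\sum_{u\in Q,\ \ell(u)=k}R(u)K(u,z)=1,
\]
and $K(p,z)$ has a positive limit. It follows that $K(u,z)$ converges for $\ell(u)\ge k_0$, with limit $0$ outside $Q$. It converges for the other $u$ by the harmonic recursion. From time $k_0$ on, the limiting walk is the translate by $p$ of the chain defined by $h^Q$. So it tends to $\xi$.

\smallskip
\emph{Case 2: $g$ has infinitely many transient vertices.} Let $g_t$ be transient and take $T$ much larger than $t$. Apply (R2) to the triangle formed by $g_{[0,T]}$, $g^n_{[0,T]}$ and the short side given by \eqref{close}. For large $n$, it shows that $g_t$ is within $D$ of a transient vertex of $g^n$. Applying (R2) again, we obtain:
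\begin{equation}\label{shadow}
\text{for large $n$, each geodesic from $e$ to $y_n$ has a transient vertex within $2D$ of $g_t$.}
\end{equation}
Let $\Omega$ be the set of infinite geodesics $X$ from $e$ such that $d(X_t,g_t)\le4D$ whenever $g_t$ is transient. By \eqref{shadow}, the central measure of any limit point of $K(\cdot,y_n)$ is carried by $\Omega$.

Let $t<t'$ be successive transient times of $g$ with $t'-t$ large. Between them $g$ lies in a peripheral coset $Q$. By Lemma \ref{enter}, $X_{t+C}$ and $X_{t'-C}$ lie in $Q$ for all $X\in\Omega$. The transient times, together with these additional times, satisfy the hypotheses of Proposition \ref{unique}. So all limit points, for all sequences $y_n\to\xi$, are equal to one function $h_\xi$.

It remains to see that every $X\in\Omega$ tends to $\xi$. It does so along the transient times of $g$. Applying \eqref{shadow} to this subsequence, we find that $X$ has a transient vertex within $2D$ of each transient vertex $g_t$. By (R2), for all large $m$ the geodesic following $[o,X_mo]$ passes within $3D$ of $g_t$. So the segment $[o,X_mo]$ passes within a distance of $g_to$ which is bounded independently of $t$. As $t$ can be taken arbitrarily large, $X_m\to\xi$.
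\end{proof}

\subsection{End of the proof}

The map $\xi\mapsto h_\xi$ is injective, since the walk of $h_\xi$ tends to $\xi$. Assertion (1) now follows from Proposition \ref{conv} and the compactness of $\Si\cup\partial\Si$.

Let $\xi_k\to\xi$. We can choose $y_k\to\xi$ such that $K(\cdot,y_k)-h_{\xi_k}\to0$ pointwise. Then $h_{\xi_k}\to h_\xi$, so the map is continuous. It is thus a homeomorphism onto its image.

By (M3) and (1), every extremal function is some $h_\xi$. Conversely, decompose $h_\xi$ by (M2). Almost every component is an $h_{\xi'}$ whose walk tends to $\xi$, which forces $\xi'=\xi$. So $h_\xi$ is extremal. Assertions (2) and (3) follow from (M2) and Proposition \ref{conv}.\qed

\section{Examples}

\begin{example}
Let $W$ be of type $\tilde A_2$, with all $a_s=1$. Let $\xi$ lie in a closed Weyl chamber with simple roots $\al_1,\al_2$, and put $p=(\al_1,\xi)/(\al_1+\al_2,\xi)$. Relative to this chamber, an alcove has either one positive exit, of direction $\al_1+\al_2$, or two, of directions $\al_1$ and $\al_2$. Hence the function equal to
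\[
p^{\,m_{\al_1}(w)}(1-p)^{\,m_{\al_2}(w)}
\]
on $\cC_\xi$, and to $0$ elsewhere, is harmonic. Its walk tends to $\xi$, so it is $h_\xi$. The six segments $0\le p\le1$, one for each chamber, are glued at their ends into a circle.
\end{example}

\begin{example}
Let $W$ be any Coxeter group of finite rank. Let $g$ be an infinite geodesic from $e$ such that the intervals $[e,g_n]$ stay in a fixed neighbourhood of $g$. This holds for every Morse geodesic. Proposition \ref{unique} applies with $t_j=j$ to the geodesics in this neighbourhood. So $K(\cdot,g_n)$ converges to an extremal harmonic function.
\end{example}

\begin{example}\label{ex:product}
Let $W=W_1\times W_2$, where $W_1=\langle a,b,c\mid a^2=b^2=c^2=(ab)^2=1\rangle$ and $W_2=\langle s,t\rangle$ is infinite dihedral. The flats of $\Si$ are not isolated. Consider
\[
y_n=(ac)^{n}(ac)^{3n^2}(st)^{n+3n^2},\qquad y'_n=(ac)^n(abc)^{2n^2}(st)^{n+3n^2}.
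\]
In each of these elements the two components have the same length, and all reduced words of the first component begin with $(ac)^n$. By \eqref{shuffle}, $K(\cdot,y_n)$ and $K(\cdot,y'_n)$ have the same limit. Its central measure is a fair shuffle of $(ac)^\infty$ and $(st)^\infty$.

In $\Si$, with edges of length $1$, the ratio of the distances from $o$ in the two factors is $1$ for $y_n$. For $y'_n$ it tends to $(1+\sqrt2)/3$. So the two sequences have different visual limits, and assertion (1) of Theorem \ref{main} fails for this group. We do not know whether the Martin boundary of the weak order is minimal for every Coxeter group.
\end{example}

\end{document}
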